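\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\PA}{P}
\DeclareMathOperator{\PF}{PF}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ti}{\tilde}

\title{A Short Proof of the Recognition Theorem for $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feighn and Handel proved that a forward rotationless element of $\Out(F_n)$ is determined by its expansion factors, the fixed sets of its principal automorphisms and its twist coordinates. We give a short proof of this theorem from the basic properties of relative train track maps. It uses neither completely split train tracks nor Nielsen paths. The main step is to show that each long segment of a leaf of an attracting lamination is nearly fixed by exactly one representative of the quotient of the two outer automorphisms being compared.
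\end{abstract}

\tableofcontents

\section{Introduction}

A surface mapping class, raised to a suitable power, can be recovered from its pseudo-Anosov foliations, their stretch factors and its twisting about reducing curves. Following Nielsen, one can read the foliations and the curves from the fixed points of lifts on the circle at infinity.

Feighn and Handel \cite{FH} found the corresponding statement for the outer automorphism group of the free group $F_n$. To $\phi\in\Out(F_n)$ they attach a set $\PA(\phi)$ of \emph{principal} automorphisms representing it. Roughly, $\Phi$ is principal if its set $\Fix_N(\Phi)$ of non-repelling fixed points in $\partial F_n$ is large, and $\phi$ is \emph{forward rotationless} if these sets gain nothing under iteration. The stretch factors are replaced by the expansion factors $\PF_\Lambda(\phi)$ of the attracting laminations $\Lambda\in\cL(\phi)$. Twisting is measured by the inner automorphism $i_w$ that separates two principal automorphisms with a common fixed element. Definitions are recalled in Section~\ref{s:prelim}. The result is the following \cite[Theorem~5.3]{FH}.

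\medskip
\noindent{\bf Theorem~\ref{t:recognition} (Recognition Theorem).} {\em Let $\phi$ and $\psi$ be forward rotationless elements of $\Out(F_n)$. Assume that
\begin{enumerate}
\item $\cL(\phi)=\cL(\psi)$, and $\PF_\Lambda(\phi)=\PF_\Lambda(\psi)$ for each $\Lambda$ in this set;
\item some bijection $B:\PA(\phi)\to\PA(\psi)$ satisfies
\begin{itemize}
\item[(i)] $\Fix_N(B(\Phi))=\Fix_N(\Phi)$ for every $\Phi\in\PA(\phi)$;
\item[(ii)] $B(i_w\Phi)=i_wB(\Phi)$ whenever $\Phi(w)=w$ and both $\Phi$ and $i_w\Phi$ belong to $\PA(\phi)$.
\end{itemize}
\end{enumerate}
Then $\phi=\psi$.}
\medskip

The proof in \cite{FH}, which is the only one we know of, rests on the construction of completely split relative train track maps (CTs). These are applied to $\phi$, to an iterate of $\theta=\psi^{-1}\phi$ and to the inverse of that iterate. The irreducible case is deduced from the description of lamination stabilizers in \cite[Theorem~2.14]{BFH97}, and the possibility that $\theta$ has finite order is handled by realizing it on a graph.

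Our proof needs none of this. It uses bounded cancellation, the relative train track maps of \cite{BH}, and the facts from \cite{BFH00} that define attracting laminations and their expansion factors. No lemma of \cite{FH} is assumed, and no train track map for $\psi$ or $\theta$ is chosen. We do not reprove the existence of CTs, which has many other applications.

Here is the idea. We show by induction on rank that $\theta$ is trivial on each $\phi$-periodic free factor $A$. The main case is that an iterate of $\phi$ acts by an expanding train track map $f$, with eigenvalue $\lambda$, on a simplicial $A$-tree. A representative of $\theta$ fixes the end of a half-leaf. Since $\theta$ has expansion factor one, this representative moves the point at distance $t$ along the half-leaf by $o(t)$. It follows that for each edge $e$, some representative of $\theta$ moves $f^k(e)$ by $o(\lambda^k)$. That representative is unique for large $k$, because no non-trivial element of $F_n$ moves $f^k(e)$ so little. We check that adjacent edges have the same representative. By connectivity and equivariance, it commutes with a basis of $A$, and so is the identity on $A$.

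The outer frame of the argument is taken from \cite{FH}: the passage to $\theta$, the induction over free factors with its two cases, the use of (ii) to match representatives of $\theta$, and the idea of working with overlapping leaf segments. What is different is the estimate just described, and the formulation of Proposition~\ref{p:main}, whose hypotheses allow us to iterate $\phi$ freely without iterating $\theta$. Related results on stabilizers of attracting fixed points of irreducible automorphisms are due to Hilion \cite{Hi} and, for free products, Syrigos \cite{Sy}; both rely on the structure of lamination stabilizers. Lemma~\ref{l:rigid} is a simplicial form of the triviality of arc stabilizers in the attracting tree \cite{GJLL}. The lemmas of Section~\ref{s:principal} are variants of existence results of Levitt and Lustig \cite{LL} and of Bestvina, Feighn and Handel \cite[Lemma~5.2]{BFH04}. We give direct proofs of them.

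\section{Preliminaries}\label{s:prelim}

Throughout, $n\ge2$ and an \emph{iterate} is a positive power. We write $i_w(x)=wxw^{-1}$, and use the same symbol for an automorphism and for the homeomorphism of $\partial F_n$ that it induces.

\subsection{Automorphisms and the Boundary}

A non-trivial $c\in F_n$ fixes exactly two points $c^\pm=\lim_{k\to\pm\infty}c^k$ of $\partial F_n$. Such points are \emph{rational}; all others are \emph{irrational}. An automorphism fixes $c^+$ if and only if it fixes $c$. If $w\ne1$, every common fixed point of $\Phi$ and $i_w\Phi$ is fixed by $w$. Hence:
\begin{itemize}
\item[(U)] Two representatives of one outer automorphism are equal if they have a common irrational fixed point, or two common fixed points that do not form a pair $\{c^\pm\}$.
\end{itemize}
A free factor $A$ is malnormal, and $c^+\in\partial A$ only if $c\in A$. If $\Phi(A)\subset A$, then $\Phi(A)$ is a free factor of $A$ of full rank, so $\Phi(A)=A$.

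Let $G$ be a marked graph with universal cover $\Gamma$. The ends of $\Gamma$ are identified with $\partial F_n$. The lifts $\ti f$ of a homotopy equivalence of $G$ correspond to the automorphisms $\Phi$ in its outer class by the rule $\ti f g=\Phi(g)\ti f$. The \emph{bounded cancellation lemma} \cite{Co} provides a constant $K$ such that $\ti f$ maps every segment or ray $[x,y]$ into the $K$-neighborhood of $[\ti f(x),\ti f(y)]$.

A fixed point $P$ of $\Phi$ is an \emph{attractor} if $\Phi^k\to P$ uniformly near $P$, and a \emph{repeller} if it is an attractor for $\Phi^{-1}$. A repeller has a neighborhood that contains the forward orbit of no other point. So attractors and non-isolated fixed points are non-repelling.

\begin{lemma}\label{l:attractor}
Let $\ti f$ correspond to $\Phi$, and let $x_0,x_1,\dots$ be distinct vertices occurring in this order on a ray to $P$. Suppose that $x_{i+1}\in[x_0,\ti f(x_i)]$ for large $i$, and that the distance from $x_{i+1}$ to $\ti f(x_i)$ tends to infinity. Then $P$ is an attractor for $\Phi$.
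\end{lemma}

\begin{proof}
The sets $U_i=\{Q\in\partial F_n: x_i\in[x_0,Q)\}$ form a nested neighborhood basis at $P$. If $Q\in U_i$, bounded cancellation puts $\ti f(x_i)$ within a uniform distance of $[x_0,\Phi(Q))$. For large $i$ this forces that ray through $x_{i+1}$. Thus $\Phi(U_i)\subset U_{i+1}$.
\end{proof}

A line in $\Gamma$ is \emph{birecurrent} if each of its segments has infinitely many translates in each of its ends. This does not depend on the marked graph. Axes are birecurrent, and so by definition are the generic leaves of attracting laminations \cite[Section~3.1]{BFH00}.

\begin{definition}[\cite{FH}]
Let $\Fix_N(\Phi)$ and $\Per_N(\Phi)$ be the sets of non-repelling fixed and periodic points of $\Phi$ in $\partial F_n$. A representative $\Phi$ of $\phi$ is \emph{principal}, written $\Phi\in\PA(\phi)$, if $\Fix_N(\Phi)$ has at least two points and is not the pair of ends of an axis or of a generic leaf of an element of $\cL(\phi)$. One calls $\phi$ \emph{forward rotationless} if $\Per_N(\Phi)=\Fix_N(\Phi)$ for all $\Phi\in\PA(\phi)$, and $\Phi\mapsto\Phi^k$ is a bijection $\PA(\phi)\to\PA(\phi^k)$ for all $k\ge1$.
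\end{definition}

We let $\Fix_0(\Phi)$ be the set of fixed points of $\Phi$ that are attractors or are rational. Note that $\Fix_0(\Phi)\subset\Fix_0(\Phi^k)$.

\begin{lemma}\label{l:criterion}
If $\Fix_0(\Phi)$ contains three points, or two points joined by a line that is not birecurrent, then $\Phi$ is principal and $\Fix_0(\Phi)\subset\Fix_N(\Phi)$.
\end{lemma}

\begin{proof}
Attractors are non-repelling. If $c^+$ is fixed, the hypothesis gives a fixed point $Q\ne c^\pm$, and the fixed points $c^kQ$ accumulate on $c^+$. This proves the inclusion, and then $\Phi$ is principal by definition.
\end{proof}

\subsection{Relative Train Track Maps}

A \emph{topological representative} is a homotopy equivalence $G\to G$ that sends vertices to vertices and immerses each edge. The subscript $\#$ denotes the tightened image of a path. A relative train track map is a topological representative $f_G$ with an invariant filtration $\emptyset=G_0\subset\dots\subset G_N=G$. The transition matrix of each stratum $H_r=\overline{G_r\setminus G_{r-1}}$ is zero, or a cyclic permutation matrix ($H_r$ is \emph{NEG}), or irreducible with Perron--Frobenius eigenvalue greater than one ($H_r$ is \emph{EG}). We use the following four facts.

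\begin{itemize}
\item[(R1)] If $\phi$ fixes the conjugacy class of a non-trivial free factor $A$, then it is represented by a relative train track map for which some $G_r$ has exactly one non-contractible component, and that component has fundamental group conjugate to $A$. See \cite[Theorem~5.12]{BH} and \cite[Lemma~2.6.7]{BFH00}.

\item[(R2)] If $E$ is an edge of an EG stratum $H_r$, then $f_G(E)$ begins and ends with edges of $H_r$, and no edge of $H_r$ is cancelled in tightening $f_G^k(E)$. See \cite[Lemma~5.8]{BH} and the definition of a relative train track map.

\item[(R3)] The set $\cL(\phi)=\cL(\phi^k)$ is finite and is permuted by $\phi$. If $\phi$ fixes all its elements, then each EG stratum $H_r$ has a primitive transition matrix. It determines a lamination $\Lambda\in\cL(\phi)$ whose generic leaves contain every path $(f_G^k)_\#(E)$ with $E\subset H_r$. See \cite[Section~3.1]{BFH00}.

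\item[(R4)] For such $H_r$ and $\Lambda$, let $|\sigma|_r$ count the edges of $H_r$ in a path $\sigma$. If $\theta$ preserves $\Lambda$, there is $\mu(\theta)>0$ such that, for every topological representative $h:G\to G$ of $\theta$,
\[ |h_\#(\sigma)|_r/|\sigma|_r\to\mu(\theta)\quad\text{as } |\sigma|_r\to\infty, \]
where $\sigma$ ranges over subpaths of generic leaves. Up to normalization, $\PF_\Lambda$ is by definition $\log\mu$. It is a homomorphism on the stabilizer of $\Lambda$. See \cite[Definition~3.3.2 and Proposition~3.3.3]{BFH00}.
\end{itemize}

\subsection{The Tree of a Periodic Free Factor}\label{s:tree}

Fix $\phi$. A non-trivial free factor is \emph{periodic} if an iterate of $\phi$ fixes its conjugacy class. Let $A$ be periodic of rank at least two. Apply (R1) to an iterate of $\phi$ that also fixes each element of $\cL(\phi)$, and take $r$ as small as possible. Let $C$ be the non-contractible component of $G_r$, and let $\ti C\subset\Gamma$ be the component of its preimage with stabilizer $A$.

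By minimality of $r$, some circuit in $C$ crosses an edge $E$ of $H_r$. Since $f_G$ restricts to a homotopy equivalence of $C$, that circuit lies in $f_G(C)$. So $H_r$ is not a zero stratum, and by irreducibility $H_r\subset C$. We speak of the \emph{EG case} or the \emph{NEG case} according to the type of $H_r$. Put $H=H_r$ in the EG case and $H=E$ in the NEG case.

Collapse every edge of $\Gamma$ that does not project into $H$. The result is an $F_n$-tree $\hat T$ with trivial edge stabilizers and no inversions. We give its edges length one and identify them with the uncollapsed edges of $\Gamma$. Let $T\subset\hat T$ be the image of $\ti C$. The group $A$ acts on $T$ with finitely many orbits of edges, and each ray in $T$ has an endpoint in $\partial A$.

Choose an iterate of $f_G$ under which, in the NEG case, $E$ is the only edge of $C$ whose image crosses $E$, and in the EG case, the image of each edge of $H$ crosses $H$ at least twice. Let $\ti f_0$ be a lift of this iterate that preserves $\ti C$, and set
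\[ \cS=\{a\ti f_0^{\,k} : a\in A,\ k\ge1\}. \]
Each $\ti f\in\cS$ corresponds to an automorphism $\Phi$ that preserves $A$, and induces a map $f:T\to T$ with $fa=\Phi(a)f$ for $a\in A$. We write $f\in\cS$ and keep $\ti f$ and $\Phi$ for the associated lift and automorphism. Conversely, if a representative of an iterate of $\phi$ preserves $A$, then one of its iterates arises in this way, because $A$ is its own normalizer. For an oriented edge $e$ of $T$, let $Df(e)$ be the first edge of the edge path $f(e)$. The following properties hold for each $f\in\cS$.

\begin{itemize}
\item[(T1)] The stabilizer $A_v\le A$ of a vertex $v$ is a free factor of smaller rank, possibly trivial, since $E$ is crossed by a circuit. If $f(v)=v$ then $\Phi(A_v)=A_v$. In that case, as there are finitely many $A_v$-orbits of edges at $v$, there are $a\in A_v$, $k\ge1$ and an edge $e$ at $v$ with $D(af^k)(e)=e$.

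\item[(T2)] In the NEG case every $A_v$ is non-trivial, since $E$ is crossed by a circuit and $A$ has rank at least two. The group $A$ acts freely and transitively on unoriented edges, and $f$ sends edges to edges. By equivariance it does so bijectively, so $f$ acts on vertices and edges as an automorphism of $T$.

\item[(T3)] In the EG case each $f^k(e)$, $k\ge0$, is a segment by (R2). We call these segments, with either orientation, \emph{tiles}. The set of tiles is invariant under $A$ and $\cS$. By primitivity there is $\lambda=\lambda(f)>1$ such that the length of $f^k(e)$ lies between two positive constant multiples of $\lambda^k$. Also, given any tile and any edge $e$, the segment $f^k(e)$ contains a translate of that tile as far as we please from its ends, once $k$ is large.
\end{itemize}

\subsection{Tiles and Eigenrays}

In this subsection we are in the EG case, $f\in\cS$ and $\lambda=\lambda(f)$.

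\begin{lemma}\label{l:rigid}
Let $e$ be an edge of $T$. If $g_k\in F_n$ moves both endpoints of $f^k(e)$ a distance $o(\lambda^k)$ in $\hat T$, then $g_k=1$ for all large $k$.
\end{lemma}

\begin{proof}
Choose $j$ so that $f^j(e)$ contains two coherently oriented edges $e_0$ and $ue_0$, with $1\ne u\in A$, neither of which is its first or last edge. Write $u=u_0^m$ where $u_0$ is not a proper power. Suppose that $k$ is large and $g=g_k\ne1$.

A non-trivial elliptic element fixes just one point, so it moves one endpoint of any segment by at least the length of that segment. Hence $g$ is hyperbolic. Its translation length $t$ is $o(\lambda^k)$, and its axis $L$ contains all of $f^k(e)$ except for end segments of length $o(\lambda^k)$. In particular $L$ contains the coherently oriented tiles
\[ \tau=f^{k-j}(e_0)\quad\text{and}\quad u'\tau,\qquad\text{where } u'=\Phi^{k-j}(u). \]
These have no common edge, and their length is comparable to $\lambda^k$.

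Take an edge $e_1\subset\tau$ with $ge_1\subset\tau$. Then $gu'e_1=u'ge_1$, so $g$ commutes with $u'$. The centralizer of $u'$ is generated by $\Phi^{k-j}(u_0)$. This element therefore has axis $L$ and translation length at most $t$, and $u'$ translates $L$ by at most $mt=o(\lambda^k)$. But $u'$ moves $\tau$ off itself, a contradiction.
\end{proof}

Suppose that $\sigma$ is a non-trivial oriented edge path contained in a tile, and that $f(\sigma)=\rho\sigma\nu$ with $\nu$ non-trivial. We call
\[ R=\sigma\,\nu\,f(\nu)\,f^2(\nu)\cdots \]
an \emph{eigenray} of $f$. Each initial segment of $R$ lies in some $f^k(\sigma)$, hence in a tile, so $R$ is indeed a ray. It is also an eigenray of each iterate of $f$. If $f(e)\supset e$ for an edge $e$, then $f^2$ has an eigenray. If $Df(e)=e$, then $\bigcup_k f^k(e)$ is an eigenray of $f$.

\begin{lemma}\label{l:eigenray}
The endpoint $P$ of an eigenray of $f$ is an irrational attractor for $\Phi$.
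\end{lemma}

\begin{proof}
Let $x_i\in\Gamma$ be the terminal vertex of the $i$th edge of $R$. By (R2), $\ti f(x_i)=x_{j(i)}$ for large $i$, where $j(i)\ge2i-|\rho|$. So Lemma~\ref{l:attractor} applies. If $P=c^+$, then $f^k(\nu)$ lies in the axis of $c$ for large $k$. This contradicts Lemma~\ref{l:rigid} with $g_k=c$.
\end{proof}

\section{Principal Automorphisms}\label{s:principal}

We now find the principal automorphisms to which the hypotheses of the theorem will be applied. In this section $\phi$ is arbitrary. When $A$ is periodic of rank at least two, we use the notation of Section~\ref{s:tree}.

\begin{lemma}\label{l:one}
Suppose that $\Phi$ represents an iterate of $\phi$ and preserves a non-trivial free factor $A$. Then $\Fix_0(\Phi^m)$ meets $\partial A$ for some $m\ge1$.
\end{lemma}

\begin{proof}
We induct on the rank of $A$. We may assume that no iterate of $\Phi$ fixes a non-trivial element of $A$, and in particular that the rank is at least two. After iterating, $\Phi$ corresponds to some $f\in\cS$.

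Suppose first that $\ti f$ fixes a point of $\ti C$. Then $f$ fixes a vertex or maps an edge over itself. If it fixes a vertex with trivial stabilizer, then an iterate maps an edge over itself by (T1). So, using (T2) in the NEG case, some iterate of $f$ either fixes a vertex $v$ with $A_v\ne1$ or has an eigenray. We conclude by induction or by Lemma~\ref{l:eigenray}.

Suppose now that $\ti f$ fixes no point of $\ti C$. We use an argument from \cite[Section~5.4]{BFH00}. Starting at any vertex $x_0\in\ti C$, let $x_{i+1}$ be the vertex following $x_i$ on $[x_i,\ti f(x_i)]$. If $x_{i+2}=x_i$, then $\ti f$ maps $[x_i,x_{i+1}]$ over itself with reversed orientation and so has a fixed point. Hence the $x_i$ form a ray in $\ti C$. If the lengths of the segments $[x_i,\ti f(x_i)]$ did not tend to infinity, two of them would differ by some $1\ne a\in A$. We would have $x_j=ax_i$ and $a\ti f(x_i)=\ti f(x_j)=\Phi(a)\ti f(x_i)$, so that $\Phi(a)=a$. This was excluded, so Lemma~\ref{l:attractor} gives an attractor in $\partial A$.
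\end{proof}

\begin{lemma}\label{l:two}
Suppose that $f\in\cS$, that $e$ is an edge from $v$ to $v'$ with $Df(e)=e$, and that $A_v\ne1$. Then some iterate $\Phi^m$ is principal, and $\Fix_0(\Phi^m)\cap\Fix_N(\Phi^m)$ contains a point $P\in\partial A_v$ and a point $Q\in\partial A\setminus\partial A_v$. In the NEG case $Q\in\partial A_{v'}$. In the EG case $Q$ is the endpoint of the eigenray $\bigcup_kf^k(e)$.
\end{lemma}

\begin{proof}
Lemmas~\ref{l:one} and \ref{l:eigenray} provide such points in $\Fix_0(\Phi^m)$ for some $m$. The line from $P$ to $Q$ crosses $e$, but its end at $P$ lies in the subtree collapsed to $v$ and crosses no translate of $e$. So it is not birecurrent, and Lemma~\ref{l:criterion} applies.
\end{proof}

\begin{lemma}\label{l:three}
Let $A$ be periodic of rank at least two, and let $1\ne c\in A$ be fixed by a representative $\Phi$ of an iterate of $\phi$. Then some iterate of $\phi$ has a principal representative $\Phi'$ such that $\Fix_N(\Phi')$ contains $c^+$, $c^-$ and a third point of $\partial A$.
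\end{lemma}

\begin{proof}
By Lemma~\ref{l:criterion}, it suffices to find a representative $\Phi'$ of an iterate that fixes $c$ and has a point of $\Fix_0(\Phi')$ in $\partial A\setminus\{c^\pm\}$. We induct on the rank of $A$. An iterate of $\Phi$ carries $A$ to a conjugate containing $c$, hence to $A$. So we may assume that $\Phi$ corresponds to some $f\in\cS$, which commutes with $c$.

Suppose that $c$ fixes a vertex $v$. It fixes no other, so $f(v)=v$. If $A_v$ has rank at least two, apply the inductive hypothesis. If $A_v$ is cyclic, then the map $af^k$ of (T1) commutes with $c$, and Lemma~\ref{l:two} supplies the third point.

Otherwise $c$ has an axis $L\subset T$. The subtree $f(L)$ is $c$-invariant and so contains $L$. Thus there are edges $e_0,e_1,\dots$ of $L$ with $e_i\subset f(e_{i+1})$. Choose $i<j$ and $p$ with $e_j=c^pe_i$. Then $f'=c^pf^{j-i}$ commutes with $c$ and maps $e_i$ over itself. In the EG case the square of $f'$ has an eigenray, whose endpoint is an irrational attractor. In the NEG case the square of $f'$ fixes a vertex $v$. Lemma~\ref{l:one} then gives a point of $\partial A_v$, which differs from $c^\pm$ because $c\notin A_v$.
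\end{proof}

\begin{lemma}\label{l:anchor}
In the EG case, there is $f\in\cS$ such that $\Phi$ is principal and $\Fix_N(\Phi)$ contains the endpoint of an eigenray of $f$.
\end{lemma}

\begin{proof}
Suppose that some vertex has non-trivial stabilizer. The set of such vertices is $f_0$-invariant and has finitely many $A$-orbits, so an element of $\cS$ fixes one of them. Apply (T1) and Lemma~\ref{l:two}.

Suppose then that $A$ acts freely, so that $T$ is locally finite. Let $K$ be an integral bounded cancellation constant for $\ti f_0$. A \emph{fork} is a pair of segments $(e\alpha,e\beta)$, each contained in a tile, where $e$ is an edge and $\alpha,\beta$ have length $K+1$ and different first edges. There are finitely many $A$-orbits of forks.

Forks exist. Otherwise, since segments of tiles can be prolonged within tiles by (T3), each oriented edge would have only one possible successor in a tile. By (T3) some element of $\cS$ has an eigenray. This ray contains coherently oriented edges $e$ and $ae$ with $a\ne1$. Then $a$ carries the subray starting with $e$ to the subray starting with $ae$, and so fixes its endpoint. This contradicts Lemma~\ref{l:eigenray}.

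Given a fork, the segments $f_0(\alpha)$ and $f_0(\beta)$ have at least $2K+2$ edges and share at most $K$, while $f_0(e)$ has at least two edges. So there is a fork $(e'\alpha',e'\beta')$ whose members lie in the interiors of $f_0(e\alpha)$ and $f_0(e\beta)$ respectively; here $e'$ is the last edge common to these two images. Repeat this until an orbit of forks recurs. We obtain a fork $(e\alpha,e\beta)$ and $f\in\cS$ such that $e\alpha$ and $e\beta$ each lie in the interior of their own $f$-image, with orientation preserved. Hence $e\alpha$, $e\beta$ and the reverse of $e\alpha$ extend to eigenrays of $f$. These leave the terminal vertex of $e$ in three different directions, so Lemmas~\ref{l:eigenray} and \ref{l:criterion} finish the proof.
\end{proof}

\section{The Recognition Theorem}\label{s:recognition}

For $\phi\in\Out(F_n)$, let $X=X(\phi)$ be the union of the sets $\Fix_N(\Phi)$ over all $k\ge1$ and all $\Phi\in\PA(\phi^k)$. We deduce the theorem from the following criterion, in which $\phi$ need not be rotationless.

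\begin{proposition}\label{p:main}
Let $\phi,\theta\in\Out(F_n)$. Assume that
\begin{itemize}
\item[(a)] each $\Lambda\in\cL(\phi)$ is $\theta$-invariant, with $\PF_\Lambda(\theta)=0$;
\item[(b)] to each $P\in X$ is assigned a representative $\Theta_P$ of $\theta$ that fixes $P$, and $P\mapsto\Theta_P$ is constant on $\Fix_N(\Phi)$ for all $k\ge1$ and $\Phi\in\PA(\phi^k)$.
\end{itemize}
Then $\theta$ is trivial.
\end{proposition}

\begin{thm}[Recognition Theorem]\label{t:recognition}
Let $\phi$ and $\psi$ be forward rotationless elements of $\Out(F_n)$. Assume that
\begin{enumerate}
\item $\cL(\phi)=\cL(\psi)$, and $\PF_\Lambda(\phi)=\PF_\Lambda(\psi)$ for each $\Lambda$ in this set;
\item some bijection $B:\PA(\phi)\to\PA(\psi)$ satisfies
\begin{itemize}
\item[(i)] $\Fix_N(B(\Phi))=\Fix_N(\Phi)$ for every $\Phi\in\PA(\phi)$;
\item[(ii)] $B(i_w\Phi)=i_wB(\Phi)$ whenever $\Phi(w)=w$ and both $\Phi$ and $i_w\Phi$ belong to $\PA(\phi)$.
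\end{itemize}
\end{enumerate}
Then $\phi=\psi$.
\end{thm}

\begin{proof}
Put $\theta=\psi^{-1}\phi$. By (1), $\phi$ and $\psi$ lie in the stabilizer of $\Lambda$, which is the domain of the homomorphism $\PF_\Lambda$, and have the same image. This gives (a).

Since $\phi$ is forward rotationless, each element of $\PA(\phi^k)$ is $\Phi^k$ for some $\Phi\in\PA(\phi)$, and $\Fix_N(\Phi^k)\subset\Per_N(\Phi)=\Fix_N(\Phi)$. So it is enough to arrange (b) for $k=1$. For $\Phi\in\PA(\phi)$ and $P\in\Fix_N(\Phi)$, set
\[ \Theta_P=B(\Phi)^{-1}\Phi. \]
This fixes $P$ by (i). It remains to see that it does not depend on $\Phi$. Suppose that $P\in\Fix_N(i_w\Phi)$ as well, where $w\ne1$ and $i_w\Phi\in\PA(\phi)$. Then $P\in\{w^\pm\}$, so $\Phi(w)=w$. By (ii), $B(i_w\Phi)^{-1}i_w\Phi=B(\Phi)^{-1}\Phi$. Thus (b) holds, and $\theta$ is trivial.
\end{proof}

\begin{remark}
We did not use that $\psi$ is forward rotationless or that $B$ is bijective. It is enough that $B(\Phi)$ be a representative of $\psi$ fixing $\Fix_N(\Phi)$ pointwise, subject to (1) and (ii).
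\end{remark}

The rest of the paper proves Proposition~\ref{p:main}. We first note that
\begin{equation}\label{e:equivariance}
\Theta_{gP}=i_g\Theta_Pi_g^{-1}\qquad\text{for } g\in F_n \text{ and } P\in X.
\end{equation}
Indeed, if $P\in\Fix_N(\Phi)$ with $\Phi$ principal, then both sides fix each point of $g\Fix_N(\Phi)=\Fix_N(i_g\Phi i_g^{-1})$, and (U) applies.

We prove the following two statements for every periodic free factor $A$, by induction on its rank.
\begin{itemize}
\item[(I)] If $A$ has rank at least two, some representative $\Theta_A$ of $\theta$ is the identity on $A$.
\item[(II)] The automorphisms $\Theta_P$ with $P\in X\cap\partial A$ are all equal, and are the identity on $A$.
\end{itemize}
Statement (I) for $A=F_n$ is the proposition.

Suppose that $A=\langle c\rangle$ and that, say, $c^+\in\Fix_N(\Phi)$ with $\Phi$ principal. Then $\Phi$ fixes $c$ and some point $Q\ne c^\pm$. The fixed points $c^{-k}Q$ accumulate on $c^-$, so $c^-\in\Fix_N(\Phi)$. Hence $\Theta_{c^+}=\Theta_{c^-}$, and this automorphism fixes $c$. So (II) holds in rank one.

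In higher rank (I) implies (II). Indeed, let $P\in X\cap\partial A$. If $P$ is irrational, then $\Theta_P=\Theta_A$ by (U). If $P=c^+$, then $c\in A$ is fixed by a representative of an iterate of $\phi$. By Lemma~\ref{l:three} and (b), $\Theta_P$ fixes three points of $\partial A$, so again $\Theta_P=\Theta_A$.

It remains to prove (I) for $A$, assuming (II) in smaller ranks. Let $T$ be the tree of Section~\ref{s:tree}. If $v$ is a vertex as in Lemma~\ref{l:two}, then $A_v$ is periodic and $X$ meets $\partial A_v$. We write $\Theta_v$ for the automorphism given by (II) for $A_v$. By (b),
\begin{equation}\label{e:vertex}
\Theta_Q=\Theta_v\qquad\text{for the point $Q$ of Lemma~\ref{l:two}.}
\end{equation}

\subsection{The NEG Case}

Let $e$ be an edge from $v$ to $v'$. By (T2), some $a f_0$ preserves $e$, and its square fixes $e$ with its orientation. So $\Theta_v$ and $\Theta_{v'}$ are defined, and they are equal by \eqref{e:vertex}. Since $T$ is connected, all the $\Theta_v$ equal a single automorphism $\Theta$. By \eqref{e:equivariance}, $\Theta=i_a\Theta i_a^{-1}$ for every $a\in A$. This says that $\Theta(a)=a$, and proves (I).

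\subsection{The EG Case}

Let $h:G\to G$ be a topological representative of $\theta$. For $x,y\in\Gamma$, let $d(x,y)$ be the distance between their images in $\hat T$. If $\ti h$ is a lift of $h$ and $S$ is a finite set of edges of $T$, put
\[ \|\ti h\|_S=\max\{d(x,\ti h(x)) : x\in\Gamma \text{ is an endpoint of an edge in } S\}. \]
We regard segments as sets of edges. The next lemma is our only use of (a).

\begin{lemma}\label{l:drift}
Let $R$ be an eigenray with endpoint $P$, and let $R(t)$ consist of its first $t$ edges. If the lift $\ti h$ fixes $P$, then $\|\ti h\|_{R(t)}=o(t)$.
\end{lemma}

\begin{proof}
Let $[x_0,P)\subset\Gamma$ be the ray that begins with the first edge of $R$, and let $x$ be a vertex tending to $P$ along it. By (R3), $[x_0,x]$ projects to a subpath of a generic leaf. So (a) and (R4) give
\[ d(\ti h(x_0),\ti h(x))=(1+o(1))\,d(x_0,x). \]
Since $\ti h$ fixes $P$, bounded cancellation puts $\ti h(x)$ within a bounded distance of some $y\in[x_0,P)$. Thus $d(x_0,y)=(1+o(1))\,d(x_0,x)$. As $x$ and $y$ lie on one ray from $x_0$, it follows that $d(x,y)=o(d(x_0,x))$. Hence $d(x,\ti h(x))=o(d(x_0,x))$.
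\end{proof}

By Lemma~\ref{l:anchor}, we can choose $f\in\cS$ with an eigenray whose endpoint is in $X$. Replace $f$ by an iterate so that $Df$ induces an idempotent map on the finite set of $A$-orbits of oriented edges. Let $\lambda=\lambda(f)$.

\begin{definition}
A finite set $S$ of edges of $T$ is \emph{slow} if there are lifts $\ti h_k$ of $h$ with $\|\ti h_k\|_{f^k(S)}=o(\lambda^k)$. We call the sequence $(\ti h_k)$ a \emph{witness} for $S$.
\end{definition}

Subsets of slow sets are slow, and $S$ is slow if and only if $f(S)$ is. If $(\ti h_k)$ is a witness for $S$ and $a\in A$, then $(\Phi^k(a)\,\ti h_k\,\Phi^k(a)^{-1})$ is a witness for $aS$. Replacing $f$ by $af$ only translates each $f^k(S)$, so it does not change which sets are slow.

\begin{lemma}\label{l:glue}
Two witnesses for one edge agree for all large $k$. Consequently, the union of two slow sets with a common edge is slow.
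\end{lemma}

\begin{proof}
Let $(\ti h_k)$ and $(g_k\ti h_k)$ be witnesses for $e$. If $x$ is an endpoint of an edge in $f^k(e)$, then
\[ d(x,g_kx)\le d(x,g_k\ti h_k(x))+d(\ti h_k(x),x)=o(\lambda^k). \]
By Lemma~\ref{l:rigid}, $g_k=1$ for large $k$.
\end{proof}

\begin{lemma}\label{l:slow}
Every finite subtree of $T$ is slow.
\end{lemma}

\begin{proof}
We show first that tiles are slow. Let $R=\sigma\nu f(\nu)\cdots$ be an eigenray of $f$ with endpoint $P\in X$, and let $\ti h$ correspond to $\Theta_P$. The segment $f^k(\nu)$ lies in the first $O(\lambda^k)$ edges of $R$. By Lemma~\ref{l:drift}, the constant sequence $\ti h$ is a witness for $\nu$. Hence each $f^j(\nu)$ is slow, and by (T3) so is every tile.

By Lemma~\ref{l:glue}, it now suffices to show that any two edges with a common initial vertex form a slow set. We may instead treat the union of their $f$-images. These images are tiles, so by Lemma~\ref{l:glue} again we need only show that their first edges $e$ and $e'$ form a slow set. Assume that $e\ne e'$, and let $v$ be their initial vertex. By idempotence, $Df$ preserves the orbits of $e$ and $e'$. After replacing $f$ by some $af$, we therefore have
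\[ Df(e)=e,\qquad f(v)=v,\qquad Df(e')=be'\ \text{ with } b\in A_v. \]
There are three cases.

\smallskip
\emph{Case 1: $A_v\ne1$.} Put $f'=b^{-1}f$. By \eqref{e:vertex}, $\Theta_v$ fixes the endpoints of both eigenrays $\bigcup f^k(e)$ and $\bigcup f'^{\,k}(e')$. By Lemma~\ref{l:drift}, the corresponding lift $\ti h$ moves $f^k(e)$ and $f'^{\,k}(e')$ by $o(\lambda^k)$. Now $f^k(e')$ is an $A_v$-translate of $f'^{\,k}(e')$, and $\ti h$ commutes with $A_v$ by (II). So the constant sequence $\ti h$ is a witness for $\{e,e'\}$.

\smallskip
\emph{Case 2: $A_v=1$ and $Df$ fixes at least three edges at $v$.} These edges include $e$ and $e'$, and they begin eigenrays of $f$ with distinct endpoints. By Lemmas~\ref{l:eigenray} and \ref{l:criterion}, $\Phi$ is principal and all the endpoints lie in $\Fix_N(\Phi)$. By (b), one lift of $h$ fixes all of them. It is a witness for $\{e,e'\}$ by Lemma~\ref{l:drift}.

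\smallskip
\emph{Case 3: $A_v=1$ and $Df$ fixes only $e$ and $e'$ at $v$.} Distinct edges at $v$ lie in distinct orbits, so $Df$ is idempotent on the edges at $v$ and takes its values in $\{e,e'\}$. By (T3), some tile has $v$ in its interior. Its $f$-image is a tile that crosses $v$ using two distinct values of $Df$. This tile contains $e$ and $e'$, so $\{e,e'\}$ is slow.
\end{proof}

We can now prove (I). Let $a_1,\dots,a_q$ be a basis of $A$, and let $e$ be an edge of $T$. By Lemma~\ref{l:slow}, the set $\{e,a_1e,\dots,a_qe\}$ has a witness $(\ti h_k)$. For each $i$, both $(\ti h_k)$ and $(\Phi^k(a_i)\,\ti h_k\,\Phi^k(a_i)^{-1})$ are witnesses for $a_ie$. By Lemma~\ref{l:glue}, for large $k$ the lift $\ti h_k$ commutes with $\Phi^k(a_1),\dots,\Phi^k(a_q)$. These elements form a basis of $A$, so the representative of $\theta$ corresponding to $\ti h_k$ is the identity on $A$. This completes the induction, and with it the proofs of Proposition~\ref{p:main} and Theorem~\ref{t:recognition}. \qed

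\end{document}
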